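\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\sL}{\mathsf L}
\newcommand{\sK}{\mathsf K}
\newcommand{\sJ}{\mathsf J}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
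\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Sharp threshold and critical law]{The sharp threshold and the critical law in a random matrix model for the quantum chaos transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ independent $N\times N$ complex Wigner matrices be coupled along a cycle by a deterministic matrix $A$ of bounded operator norm, and let $N\to\infty$. We prove that, near any bulk energy, the eigenvalues converge to the sine process if and only if the eigenvectors are equidistributed among the blocks, if and only if $\|A\|_{\HS}\to\infty$. Likewise, the eigenvalues converge to $D$ independent sine processes if and only if the eigenvectors localize on single blocks, if and only if $\|A\|_{\HS}\to0$. In the critical regime, where $\|A\|\to0$ and $(1-E^2/4)\|A\|_{\HS}^2\to\gamma$, the eigenvalues near $E$ and the block masses of their eigenvectors converge jointly to a point process that depends only on $D$ and $\gamma$. We give an explicit formula for the limiting density of the block masses.
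\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

How strongly must several quantum systems interact before they behave as one chaotic system? Without interaction, the spectrum is a superposition of independent spectra, and each eigenstate lives in one subsystem. This is the mechanism behind the Berry--Tabor conjecture \cite{BT}. With strong interaction, one expects equidistributed eigenstates and the statistics of a single random matrix, as in the Bohigas--Giannoni--Schmit conjecture \cite{BGS}.

Stone, Yang and Yin \cite{SYY} introduced a model in which the question can be studied rigorously:
\begin{equation}\label{model}
H_\Lambda=H+\Lambda,\qquad H=H_1\oplus\cdots\oplus H_D .
\end{equation}
Here the $H_a$ are independent $N\times N$ Wigner matrices. The nonzero blocks of $\Lambda$ are $\Lambda_{a,a+1}=A$ and $\Lambda_{a+1,a}=A^*$, with indices modulo $D$ and $A$ deterministic. (For $D=2$, $\Lambda_{12}=A$ and $\Lambda_{21}=A^*$.) Assuming $\|A\|\le N^{-\delta}$, they proved that the bulk is chaotic if $\|A\|_{\HS}\ge N^\e$ and integrable if $\|A\|_{\HS}\le N^{-\e}$. Fan, Stone, Yang and Yin \cite{FSYY} carried this to the spectral edges, with the same norm condition and the same polynomial margins. The range $N^{-\e}<\|A\|_{\HS}<N^\e$ was left open. It was predicted in \cite{SYY} that the statistics interpolate between the two phases when $\|A\|_{\HS}\sim1$, and that chaos persists for $\|A\|\gtrsim1$ if $A$ has large rank.

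More is known when all entries, including the couplings, are Gaussian. In physics, the crossover of the eigenvalues was studied in \cite{GW,Pan}, and the eigenfunctions of two coupled systems in \cite{TE}. For Gaussian couplings of critical size, M.~and T.~Shcherbina \cite{SS} rigorously derived the sigma-model form of the first two correlation functions. For Gaussian block band matrices, where the number of blocks diverges, Yau and Yin \cite{YY} proved delocalization with a polynomial margin. Ghosal and Remy \cite{GR} recently removed that margin for quantum unique ergodicity (QUE) and constructed the critical joint law of eigenvalues and mass profiles. Their proof uses exact unitary invariance and does not cover Wigner blocks or a deterministic interaction.

\subsection{Overview of the main results}
We treat every interaction with $\|A\|=O(1)$, under the assumptions on $H$ made in \cite{SYY}.
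\begin{itemize}
\item The system is chaotic exactly when $\|A\|_{\HS}\to\infty$, however slowly (Theorem \ref{chaos}).
\item It is integrable exactly when $\|A\|_{\HS}\to0$, however slowly (Theorem \ref{integ}).
\item If $\|A\|\to0$, the intermediate statistics form a universal one-parameter family (Theorem \ref{crit}), and the block masses of the eigenvectors have an explicit density (Theorem \ref{mass}).
\end{itemize}
Our statements are limit theorems for all eigenpairs in a microscopic window around a given bulk energy. They give no rates, and they do not concern an eigenvector of prescribed index; under its stronger hypotheses, \cite{SYY} gives both. We do not study the edges or the limit $D\to\infty$.

Section \ref{s:main} states the results. Sections \ref{s:vec} and \ref{s:val} treat the chaotic regime. Section \ref{s:crit} constructs the critical limit, which includes the integrable regime, and Section \ref{s:mass} computes the mass distribution. Section \ref{s:sharp} proves the converse implications. The appendices prove the comparison theorems and the local laws.

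\medskip\noindent{\bf Notations.}
Let $\mathcal I_a$ be the index set of block $a$ and $E_a$ the projection onto it. The graph of blocks is a cycle, or one edge if $D=2$. Its edge set is $\mathcal E$, its degree is $d$, and $a\sim b$ denotes adjacency. We write $\xi\prec\zeta$ if $\mathbb P(|\xi|>N^\e\zeta)\le N^{-1/\e}$ for every fixed $\e>0$ and large $N$. The trace norm is $\|\cdot\|_{\rm tr}$. For a function $F$ of a Hermitian matrix, $\partial^kF[X_1,\dots,X_k]$ is its $k$-th derivative, extended complex-multilinearly, and $\partial_{ij}F=\partial F[e_ie_j^*]$. Throughout,
\[ g:=\|A\|_{\HS}^2 .\]

\section{Main results}\label{s:main}

\subsection{The model and main results}
For $z\in\C_+$, let $m(z)\in\C_+$ be the unique solution of $m=(DN)^{-1}\tr(\Lambda-z-m)^{-1}$. It extends continuously to $\R$ \cite{Bia}, and $\pi^{-1}\im m(E)$ is the deterministic density of states.

\begin{assumption}\label{assm}
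Fix $D\ge2$ and $\kappa>0$. The $H_a$ are i.i.d.\ Hermitian matrices. Their entries $h_{ij}$, $i\le j$, are independent, identically distributed on the diagonal and identically distributed above it, and
\begin{equation}\label{mom}
\E h_{ij}=0,\quad \E|h_{ij}|^2=N^{-1},\quad \E h_{ij}^2=0\ \ (i\ne j),\quad \E|h_{ij}|^p\le C_pN^{-p/2}\ \ (p\ge1).
\end{equation}
The matrix $A=A_N$ and the energy $E=E_N$ satisfy $\|A\|\le\kappa^{-1}$ and $\mu:=\im m(E)\ge\kappa$.
\end{assumption}

If $g=o(N)$, in particular if $\|A\|\to0$, then $(DN)^{-1}\tr(\Lambda-z)^{-1}\to-1/z$ on $\C_+$. By Rouch\'e's theorem, the condition on $E$ then says that $E$ stays in a compact subset of $(-2,2)$, and $\mu^2=1-E^2/4+o(1)$.

Let $\lambda_k$ and $\bv_k$ be the eigenvalues and orthonormal eigenvectors of $H_\Lambda$. Put
\[
x_k=N(\lambda_k-E),\qquad \mathbf p_k=(\|E_a\bv_k\|^2)_{a=1}^D,\qquad \cP^N=\sum_k\delta_{(\mu x_k,\mathbf p_k)} .
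\]
The marks $\mathbf p_k$ lie in the probability simplex. Point processes carry the vague topology. The sine process of intensity $\rho$ is the determinantal process with kernel $\sin(\pi\rho(x-x'))/(\pi(x-x'))$.

\begin{theorem}[Chaotic regime]\label{chaos}
Under Assumption \ref{assm}, the following are equivalent as $N\to\infty$.
\begin{enumerate}
\item[(i)] $\|A\|_{\HS}\to\infty$.
\item[(ii)] For every $K$, $\max_{|x_k|\le K}\max_a|\mathbf p_k(a)-D^{-1}|\to0$ in probability.
\item[(iii)] $\sum_k\delta_{\mu x_k}$ converges in law to the sine process of intensity $D/\pi$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Integrable regime]\label{integ}
Under Assumption \ref{assm}, the following are equivalent as $N\to\infty$.
\begin{enumerate}
\item[(i)] $\|A\|_{\HS}\to0$.
\item[(ii)] For every $K$, $\max_{|x_k|\le K}(1-\max_a\mathbf p_k(a))\to0$ in probability.
\item[(iii)] $\sum_k\delta_{\mu x_k}$ converges in law to the union of $D$ independent sine processes of intensity $1/\pi$.
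\end{enumerate}
\end{theorem}

The bound on $\|A\|$ cannot simply be dropped. If $D=2$ and $A=\alpha_Ne_1e_1^*$ with $\alpha_N\to\infty$ fast enough, the bulk spectrum is asymptotically that of two independent minors.

To define the critical limit, let $(\xi_i)$ be the points of $D$ independent sine processes of intensity $1/\pi$, and let $a(i)$ be the process to which $\xi_i$ belongs. Let $Y$ be an independent infinite Hermitian matrix. Its entries $Y_{ij}$ are independent (up to symmetry) standard complex Gaussians if $a(i)\sim a(j)$, and zero otherwise. Let $\cP_{\gamma,K}$ be the process of eigenvalues and block masses of the finite matrix
\begin{equation}\label{trunc}
\big(\xi_i\delta_{ij}+\sqrt\gamma\,Y_{ij}\big)_{|\xi_i|,|\xi_j|\le K}.
\end{equation}

\begin{theorem}[Critical regime: the limit]\label{crit}
For $\gamma\in[0,\infty)$, $\cP_{\gamma,K}$ converges in law as $K\to\infty$ to a marked process $\cP_\gamma$, which is translation invariant and has no multiple eigenvalues. Under Assumption \ref{assm}, if
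\[\|A\|\to0\quad\text{and}\quad(1-E^2/4)\|A\|_{\HS}^2\to\gamma,\]
then $\cP^N$ converges in law to $\cP_\gamma$. The law of $\cP_\gamma$ is continuous in $\gamma$. As $\gamma\to\infty$, it tends to that of the sine process of intensity $D/\pi$ with all marks equal to $(D^{-1},\dots,D^{-1})$.
\end{theorem}

Next, fix $p$ in the interior of the simplex. Let $Q_1,\dots,Q_D$ be independent and uniform on the sphere of $2\times2$ Hermitian matrices with eigenvalues $1$ and $-1$. Independently, let $\omega_{ab}=\overline{\omega_{ba}}$, $ab\in\mathcal E$, be i.i.d.\ standard complex Gaussians conditioned on the linear constraints $\sum_{b\sim a}\sqrt{p_b}\im\omega_{ab}=0$ for all $a$. Define $2\times2$ blocks
\begin{equation}\label{Lap}
\mathcal L_{ab}=\one_{a\sim b}\big[\sqrt{\gamma p_ap_b}\,\omega_{ab}I_2-\ii\gamma(p_aQ_b+p_bQ_a)\big]\quad(a\ne b),\qquad \mathcal L_{aa}=-\sum_{b\ne a}\mathcal L_{ab},
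\end{equation}
and let $\mathcal L=(\mathcal L_{ab})_{a,b\le D-1}$. Let $\mathcal S(p)$ be the sum, over spanning trees of the graph of blocks, of the product of $p_ap_b$ over the edges $ab$ of the tree.

\begin{theorem}[Critical regime: eigenvectors]\label{mass}
For $\gamma>0$, the intensity measure of $\cP_\gamma$ is $\frac D\pi\dd x\cdot f_\gamma(p)\,\dd p_1\cdots\dd p_{D-1}$, where $f_\gamma$ is the probability density
\begin{equation}\label{dens}
f_\gamma(p)=\frac{\exp\big(-\gamma\sum_{ab\in\mathcal E}(p_a/p_b+p_b/p_a)\big)}{D(\pi\gamma)^{(D-1)/2}\,\mathcal S(p)^{1/2}\prod_ap_a^2}\;\E\Big[e^{\gamma\sum_{ab\in\mathcal E}\tr Q_aQ_b}\det\mathcal L\Big].
\end{equation}
For $D=2$, this says that $t=\log(p_1/p_2)$ has density
\begin{equation}\label{dens2}
\sqrt{\gamma/\pi}\,\cosh(t/2)\,e^{-2\gamma\cosh t}\Big(\sinh(2\gamma)\cosh t+\cosh(2\gamma)-\frac{\sinh(2\gamma)}{4\gamma}\Big).
\end{equation}
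\end{theorem}

\begin{remark}
Formula \eqref{dens2} is the symmetrization of the transfer kernel that appears in the work of Efetov and Zirnbauer on the unitary sigma model on a tree \cite{Efe,Zir}; compare also \cite{TE}.
\end{remark}

\subsection{Local law}
From now on $m=m(E)$ and $M=(\Lambda-E-m)^{-1}$. By cyclic symmetry (for $D=2$, because $AA^*$ and $A^*A$ have the same spectrum), $N^{-1}\tr E_aM=m$ for every $a$. Since $\im M=\mu MM^*$, it follows that
\begin{equation}\label{Mfacts}
N^{-1}\tr E_aMM^*=1,\qquad|m|\le1,\qquad |E|+\|M\|\le C,\qquad\im M\ge c.
\end{equation}
It suffices to prove each limit statement along a subsequence of any given subsequence. So we may assume that $E$ and $m$ converge, and that one of the following holds:
\[\text{(I) } g\ge N^{c_0}\text{ for a constant }c_0>0,\qquad\qquad\text{(II) } g\prec1 .\]

Call a block diagonal Hermitian matrix \emph{admissible} if its entries within the blocks are independent up to symmetry and satisfy \eqref{mom}. They need not be identically distributed. The admissible matrix with GUE blocks is denoted by $W$.

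\begin{lemma}[Local law]\label{ll}
Let $H$ be admissible and $\sigma\in[0,1]$. Let $V=V^*$ and $\zeta\in\C$ be deterministic with $\|V\|+|\zeta|\le N^{-1/6}$. Suppose that $z=E+(1-\sigma)m+\zeta$ satisfies $y:=N\im z\ge1$. Put
\[R=(\sqrt\sigma H+\Lambda+V-z)^{-1},\qquad G=R/N,\qquad s_a=\tr E_aG,\qquad\theta_a=s_a-m.\]
The following bounds hold uniformly in these data.
\begin{enumerate}
\item[(a)] $R_{\bu\bv}:=\bu^*R\bv\prec1$ for deterministic unit vectors, and $\theta_a\prec y^{-1}+N^{-1/6}$.
\item[(b)] If $g\prec1$, then $\|\theta_a\|_{L^p}\le C_p(y^{-1}+N^{-1/7})$ for every $p$.
\end{enumerate}
\end{lemma}

For a Hermitian matrix $\cH$ we write $\sH=N(\cH-E)$ and $G(w)=(\sH-w)^{-1}$. We set $s_a(w)=\tr E_aG(w)$ and $s=\sum_as_a$. A \emph{local observable} is a function $F(\cH)=f(X_1,\dots,X_r)$ with the following properties. Each $X_l$ has the form
\[\tr\chi_1(\sH)E_{a_1}\cdots\chi_n(\sH)E_{a_n},\qquad \chi_j\in C_c^\infty(\R)\ \text{ or }\ \chi_j(x)=(x-w_j)^{-1},\ w_j\notin\R.\]
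The function $f$ is smooth, with all derivatives of polynomial growth, and neither $f$ nor the $\chi_j$ depend on $N$. We call $F$ \emph{bounded} if $f$ and all its derivatives are bounded. Local observables are invariant under conjugation by block diagonal unitaries.

\begin{lemma}[Comparison]\label{comp}
Suppose that Assumption \ref{assm} holds.
\begin{enumerate}
\item[(a)] For fixed $\e>0$ and $t=N^{-\e}$, there is an admissible $X$, independent of $W$, such that $\E F(H+\Lambda)-\E F(\sqrt{1-t}X+\sqrt tW+\Lambda)\to0$ for every local observable $F$.
\item[(b)] If $g\prec1$, then for every local observable $F$ and every $a$,
\[\E F(H+\Lambda)-\E F(W+\Lambda)\to0,\qquad N^{-1}\E\,\partial F(H+\Lambda)[E_a]\to0.\]
\end{enumerate}
\end{lemma}

These lemmas are proved in Appendices \ref{a:ll} and \ref{a:comp}, respectively.

\subsection{Proof ideas}
\noindent{\bf Comparison.} Lemma \ref{comp}(b) requires only two matching moments and does not presuppose any particular limit. Approximate sign symmetries remove the third cumulants. Approximate rotation invariance reduces the fourth cumulants to averages of derivatives along cycles. These averages obey a Chebyshev recursion in the length of the cycle, whose nonzero solutions do not decay when $|E|<2$. Bessel's inequality forces them to decay, so they vanish. The last step is in the spirit of the Mermin--Wagner argument, and it uses signed cycle counts like those in \cite{BM}. For a different route to universality that avoids Dyson Brownian motion, see Bourgade and Huang \cite{BH}.

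\smallskip\noindent{\bf Chaotic regime.} As in \cite{SYY,CEH,YY}, we follow two-resolvent traces along a characteristic flow. We track only their off-diagonal part and control its \emph{relative} error. That error is summable over scales, so no power of $N$ is lost and a crude initial bound suffices. We then use QUE to trade a block GUE component for a full one, following \cite{XYYY,SYY}.

\smallskip\noindent{\bf Critical regime.} We replace $\Lambda$ by a Gaussian interaction and show that a multivariate characteristic polynomial converges to a random entire function. Such functions encode the sine process in \cite{CNN}, and eigenvalues together with mass profiles in \cite{GR}. The mass density comes from the Kac--Rice formula for eigenpairs, which is also the tool in \cite{FSS}, and from the duality for characteristic polynomials \cite{BrH}.

\section{Chaotic regime: eigenvectors}\label{s:vec}

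In this section $g\ge c$. Fix a small $\delta>0$. We write $\xi\lessdot\alpha$ if $\|\xi\|_{L^p}\le C_p(1+g)^{C\delta}\alpha$ for all $p$, where $C$ is independent of $p$ and $\delta$. Put $\sigma_0=1-N^{-c_0\delta}$ in case (I) and $\sigma_0=0$ in case (II). Let $W_u$ be the block diagonal Hermitian Brownian motion with entry variance $u/N$, and let $X$ be as in Lemma \ref{comp}(a). For $\sigma\in[\sigma_0,1]$, set
\[\cH_\sigma=\sqrt{\sigma_0}X+W_{\sigma-\sigma_0}+\Lambda+V,\qquad z_\sigma=E+(1-\sigma)m+\ii y_*/N .\]
Here $1\le y_*\le N^{1/10}$, and $V$ is deterministic with $\|V\|\le N^{-1/3}$ and $\|V\|_{\HS}^2=o(g)$. By Lemma \ref{comp}, $\cH_1$ with $V=0$ has the same limiting local observables as $H_\Lambda$.

Let $G=N^{-1}(\cH_\sigma-z_\sigma)^{-1}$ and $y=N\im z_\sigma$. We use the time $t=\log(y_0/y)$, where $y_0$ is the initial value of $y$. Lemma \ref{ll} and Ward's identity give
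\begin{equation}\label{theta}
|\theta|:=\max_a|\theta_a|\lessdot y^{-1}+N^{-1/7},\qquad \|G\|\le y^{-1},\qquad GG^*=y^{-1}\im G .
\end{equation}
By It\^o's formula,
\begin{equation}\label{ito}
\dd G=-G\,\dd\widehat W\,G+\frac y\mu\,G\Theta G\,\dd t,\qquad\Theta=\sum_a\theta_aE_a,
\end{equation}
where the entries of the block diagonal martingale $\widehat W$ have quadratic variation $(y/\mu)\dd t$. Define the $D\times D$ matrices
\[\sP_{ab}=\frac y\mu\tr GE_aG^*E_b=\frac y\mu\|E_bGE_a\|_{\HS}^2,\qquad\sP'_{ab}=\frac y\mu\tr GE_aGE_b.\]
With $Z_{ab}=GE_aG^*E_bG$, equation \eqref{ito} gives
\begin{equation}\label{dP}
\dd\sP_{ab}=(\sP^2-\sP)_{ab}\,\dd t+\frac{2y^2}{\mu^2}\re\tr(\Theta Z_{ab})\,\dd t-\frac{2y}\mu\re\tr(Z_{ab}\,\dd\widehat W).
\end{equation}
The $a$-th row sum and the $a$-th column sum of $\sP$ both equal $\im s_a/\mu$. Hence
\[\sL:=\diag(\im s_a/\mu)-\sP\]
has zero row and column sums. When we invert $\sL$, we regard it as an operator on $\one^\perp$.

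\begin{lemma}\label{flow}
Let $k(y)=1+y/g$. There is a deterministic $\varkappa\le C(1+g)^{C\delta}$ with the following property. For each time with $y\le N^{1/9}$ there is an event $\Omega$ with $\one_{\Omega^c}\lessdot y^{-1/2}$. On $\Omega$, the singular values of $k(y)\sL$ on $\one^\perp$ lie in $[(2\varkappa)^{-1},2\varkappa]$. If moreover $y^2\le g$, then $\|\sP-\sJ\|\lessdot y^{-1}$, where $\sJ=D^{-1}\one\one^\top$.
\end{lemma}

\begin{proof}
Let $a\ne b$. In $\tr E_cZ_{ab}=\tr(E_cGE_a)(E_aG^*E_b)(E_bGE_c)$, at least two of the three factors are off-diagonal blocks. Thus $|\tr E_cZ_{ab}|\le Cy^{-2}\|\sL\|$. Similarly, $\|Z_{ab}\|_{\HS}^2\le Cy^{-5}\|\sL\|$. Also $\sP-(I-\sL)$ is diagonal and $O(|\theta|)$. The off-diagonal entries of \eqref{dP} and the vanishing row sums therefore give
\begin{equation}\label{dL}
\dd\sL=\big(\sL-\sL^2+O(|\theta|\|\sL\|)\big)\dd t+\dd\mathcal M,
\end{equation}
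where the martingale $\mathcal M$ has quadratic variation at most $Cy^{-2}\|\sL\|\dd t$.

We next bound the initial value $\sL_0$. For real $\beta\perp\one$, put $B=\sum_a\beta_aE_a$. Then
\[\beta^\top\sL\beta=\frac y{2\mu}\|[B,G]\|_{\HS}^2,\qquad[B,G]=-NG[B,\Lambda+V]G,\qquad c|\beta|^2\le g^{-1}\|[B,\Lambda+V]\|_{\HS}^2\le C|\beta|^2 .\]
In this paragraph we ignore factors $C(1+g)^{C\delta}$. Since $\|X\|\prec1$, outside an event of superpolynomially small probability the initial singular values of $NG$ are of order one. Also $y_0$ is of order $N$. So the symmetric part of $\sL_0$ is bounded above and below by $g/y_0$. Since $\|\sL\|\le C\tr\sL$, the norm of $\sL_0$ has the same order. Consequently $\sL_0^{-1}$ has norm at most $y_0/g$ and symmetric part at least $y_0/g$. Note that $y_0/g$ is at least of order one, because $g\le CN$. It follows that, for a suitable $\varkappa$,
\[\overline\sK:=(1-e^{-t})I+e^{-t}\sL_0^{-1}\]
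has singular values in $[k/\varkappa,\varkappa k]$ and satisfies $\|\overline\sK-I\|\le\varkappa y/g$.

Put $\sK=\sL^{-1}$, and stop the process when $\|\sK-\overline\sK\|$ reaches $k/(2\varkappa)$. Before this time, \eqref{dL} and It\^o's formula give
\[\dd\sK=\big(I-\sK+O(\varkappa^C(k|\theta|+k^2y^{-2}))\big)\dd t+\dd\mathcal M',\]
where $\mathcal M'$ has quadratic variation at most $C\varkappa^Ck^3y^{-2}\dd t$. Since $\dd\overline\sK=(I-\overline\sK)\dd t$, the matrix $(\sK-\overline\sK)/y$ is the integral of $1/y$ times the error terms. The function $k(y)/y$ is decreasing and bounded. Hence \eqref{theta} and the inequalities of Minkowski and Burkholder--Davis--Gundy give, for the supremum over times before stopping with $y\ge u$,
\begin{equation}\label{sup}
\begin{split}
\sup\frac{\|\sK-\overline\sK\|}y&\lessdot\int_u^{y_0}\frac ky\Big(\frac1y+N^{-1/7}+\frac k{y^2}\Big)\frac{\dd y}y+\Big(\int_u^{y_0}\frac{k^3}{y^4}\frac{\dd y}y\Big)^{1/2}\\
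&\le C\,\frac{k(u)}u\Big(\frac{\sqrt{k(u)}}u+N^{-1/8}\Big).
\end{split}
\end{equation}
So the indicator of stopping while $y\in[u,2u]$ is $\lessdot u^{-1/2}+N^{-1/8}$. Let $\Omega$ be the event that the initial bound holds and the process has not yet stopped. A sum over dyadic $u$ proves the first two claims.

If $y^2\le g$, then \eqref{sup} gives $\one_\Omega\|\sL-(I-\sJ)\|\lessdot y^{-1}$. Moreover $\sP-\sJ=I-\sJ-\sL+O(|\theta|)$, $\|\sP\|\lessdot1$ and $\one_{\Omega^c}=\one_{\Omega^c}^2\lessdot y^{-1}$. This proves the last claim.
\end{proof}

\begin{lemma}[QUE]\label{que}
Suppose that $g\to\infty$, $y_*=g^{1/40}$, and $\delta$ is small enough. Let $N(1-\sigma)\le y_*$, let $(x_k,\bv_k)$ be the eigenpairs of $N(\cH_\sigma-E)$, and let $B=E_a-D^{-1}I$. Then
\[\mathcal Q:=\sum_{j,k}\frac{|\bv_j^*B\bv_k|^2}{(1+x_j^2/y_*^2)(1+x_k^2/y_*^2)}\quad\text{satisfies}\quad\E\mathcal Q\le Cy_*^{-1/3}.\]
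\end{lemma}

\begin{proof}
Consider times with $y\le y_*^4$, so that $|\theta|+\|\sP-\sJ\|\lessdot y^{-1}$. For every real $\beta$ and $B=\sum_b\beta_bE_b$,
\begin{equation}\label{phi}
\phi:=\beta^\top(\sP-\re\sP')\beta=\frac{2y}\mu\tr\big((\im G)B\big)^2\ge0 .
\end{equation}
Since $\sP'$ is symmetric, its Hermitian part is therefore bounded above by that of $\sP$. Now take the $\beta\perp\one$ that corresponds to the given $B$, and put $q=\sP'\beta$. We have $|q|+\phi\lessdot1$. Cauchy's formula on a circle of radius $y/2$ and Lemma \ref{ll} give $\one^\top q=(y/\mu)\tr G^2B\lessdot y^{-1}$.

The analogue of \eqref{dP} for $\sP'$ shows that $q$ has drift $(\sP'-I)q$, up to an error $\lessdot y^{-1}$, and quadratic variation $\lessdot y^{-2}\dd t$. Furthermore,
\[\re q^*\sP'q\le|\sJ q|^2+\|\sP-\sJ\||q|^2\le|\sJ q|^2+\tfrac14|q|^2+\|\sP-\sJ\|^2|q|^2.\]
Thus
\begin{equation}\label{dq}
\partial_t\E|q|^2\le-\tfrac32\E|q|^2+Cg^{C\delta}y^{-2}.
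\end{equation}

The drift of $\phi$ is
\[-\phi+\beta^\top(\sP-\sJ)^2\beta-\re q^\top q+4(y/\mu)^2\im\tr\big(G\Theta GB(\im G)B\big).\]
The last trace is bounded by $|\theta|\,\|GB(\im G)^{1/2}\|_{\HS}^2=|\theta|y^{-1}\tr((\im G)B)^2$. So the last term is at most $C|\theta|\phi\le\frac12\phi+C|\theta|^2\phi$. Adding \eqref{dq}, we obtain
\[\partial_t\E(\phi+|q|^2)\le-\tfrac12\E(\phi+|q|^2)+Cg^{C\delta}y^{-2}.\]
Integrate from $y=y_*^4$ to the given time, where $y\in[y_*,2y_*]$. This gives $\E\phi\le Cg^{C\delta}y_*^{-3/2}$. Finally, $\mathcal Q\le Cy_*\phi$ by the spectral decomposition of \eqref{phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chaos}, (i)$\Rightarrow$(ii)]
Let $\chi\in C_c^\infty$ be nonnegative and equal to $1$ on $[-K,K]$. By Lemma \ref{que}, $\tr(\chi(\sH)B)^2\to0$ in probability for $\cH_1$. By Lemma \ref{comp}, the same holds for $H_\Lambda$. This trace dominates $|\bv_j^*B\bv_k|^2$ whenever $|x_j|,|x_k|\le K$.
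\end{proof}

\section{Chaotic regime: eigenvalues}\label{s:val}

We need relaxation to the sine process in any diverging microscopic time. The proof is Johansson's steepest descent \cite{Joh}; see \cite{CNV,AL} for related statements.

\begin{lemma}\label{relax}
Let $Y_n$ be deterministic Hermitian matrices and let $T=T_n\to\infty$. Suppose that $S(z):=\tr(Y_n-Tz)^{-1}$ converges, for all $z\in\C_+$, to a constant $\alpha\in\C_+$. Add to $Y_n$ a GUE matrix with entry variance $T$. Then the eigenvalues converge in law to the sine process of intensity $\im\alpha/\pi$.
\end{lemma}

\begin{proof}
By \cite{Joh}, the eigenvalues form a determinantal process. Up to conjugation, its kernel is
\[\frac1{(2\pi\ii)^2}\oint\dd z\int\dd w\;\frac{e^{T(\varphi(w)-\varphi(z))+xz-x'w}}{w-z},\qquad e^{T\varphi(z)}=e^{Tz^2/2}\det(Tz-Y_n).\]
The $z$-contour encircles the spectrum of $Y_n/T$, and $w$ runs up a vertical line to its right. We have $\varphi'(z)=z-S(z)$, and $S\to\alpha$ locally uniformly. So there is a critical point $z_0\to\alpha$.

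We claim that $\varphi''\to1$ uniformly on each region $\{\im z\ge c(1+|\re z|)\}$. On bounded parts this is clear. If $z$ lies in the region and $|z|\ge L$, then $|u-z|\ge c'|u-\ii L|$ for all real $u$. Hence $|S'(z)|\le C\im S(\ii L)/L$, which is small for large fixed $L$.

Take as $z$-contour the curve $z_0+u+\ii|u|/2$, $u\in\R$, together with its conjugate, closed far away. Move the $w$-line so that it passes through $z_0$ and $\bar z_0$, and then send the closing segments to infinity. The residue at $w=z$ contributes
\[\frac1{2\pi\ii}\int_{\bar z_0}^{z_0}e^{(x-x')z}\dd z=e^{(x-x')\re z_0}\,\frac{\sin((x-x')\im z_0)}{\pi(x-x')}.\]
On the upper halves of the contours, the claim gives
\[\re(\varphi(z)-\varphi(z_0))\ge c|z-z_0|^2,\qquad\re(\varphi(w)-\varphi(z_0))\le-c|w-z_0|^2,\]
the latter at first for $\im w\ge\im z_0/2$. It extends to $\im w>0$. Indeed, with $h=\im w$ we have $\partial_h\re\varphi=h(\im S/h-1)$, and $\im S/h$ decreases in $h$ and equals $1$ at $z_0$. The singularity $1/(w-z)$ is integrable, so the remaining double integral tends to zero, locally uniformly in $x,x'$. Locally uniform convergence of kernels implies convergence in law.
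\end{proof}

\begin{proof}[Proof of Theorem \ref{chaos}, (i)$\Rightarrow$(iii)]
Take $V=0$, $y_*=g^{1/40}$ and $T=y_*^{1/7}$. Let $\mathbf W$ be an independent $DN\times DN$ GUE matrix with entry variance $(DN)^{-1}$, and put
\[\cH^{(u)}=\cH_{1-u/N}+\sqrt{u/N}\,\mathbf W,\qquad 0\le u\le T.\]
By Lemma \ref{ll}, $\tr(N(\cH_{1-T/N}-E)-Tz/D)^{-1}\to Dm$ in probability for each $z\in\C_+$. Apply Lemma \ref{relax} conditionally, with $T/D$ in place of $T$. It shows that (iii) holds for $\cH^{(T)}$.

It remains to compare $\cH^{(T)}$ with $\cH^{(0)}=\cH_1$. Let $F=f(\tr\chi_1(\sH),\dots,\tr\chi_r(\sH))$ be a bounded observable with $\chi_l\in C_c^\infty$. With $B_a=E_a-D^{-1}I$, Gaussian integration by parts gives
\[\partial_u\E F(\cH^{(u)})=-\frac1{2N^2}\sum_a\sum_{i,j}(B_a)_{ii}(B_a)_{jj}\,\E\,\partial_{ij}\partial_{ji}F .\]
Condition on $\mathbf W$ and regard $\sqrt{u/N}\,\mathbf W$ as $V$. Outside an event of exponentially small probability, $\|V\|\le N^{-1/3}$ and $\|V\|_{\HS}^2\le2DT$. So Lemma \ref{que} applies to $\cH^{(u)}$.

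When the two derivatives act on different factors, we get $\tr\chi_l'(\sH)B_a\chi_{l'}'(\sH)B_a=O(\mathcal Q)$. When they act on the same trace, the Helffer--Sj\"ostrand formula gives an integral of $\tr(G(w)^2B_a)\tr(G(w)B_a)$ against a compactly supported weight vanishing to arbitrarily high order on $\R$. Up to powers of $|\im w|^{-1}$, we have $\tr G(w)B_a\lessdot1$, and $|\tr G(w)^2B_a|$ is bounded by
\[C\sum_k\frac{|\bv_k^*B_a\bv_k|}{1+x_k^2}\le C\sqrt{\mathcal Q}\,\im s(\ii)+\frac{C\im s(\ii y_*)}{y_*}.\]
Thus $|\partial_u\E F|\le Cg^{C\delta}y_*^{-1/6}=o(1/T)$ if $\delta$ is small. Lemma \ref{comp} finishes the proof.
\end{proof}

\section{Critical and integrable regimes: the limit}\label{s:crit}

In this section $g=O(1)$ and $\|A\|\to0$. Let $\Xi$ be a Hermitian matrix independent of $W$. For $ab\in\mathcal E$, the blocks $\Xi_{ab}$ have i.i.d.\ complex Gaussian entries of variance $g/N^2$; the other blocks vanish. Conditionally on $\Xi$, Lemma \ref{ll} applies to $W+\Xi$ with $A=0$ and $V=\Xi$. We also use the Wegner and Minami estimates \cite[Theorem 3]{PSSS}. They state that, for any deterministic Hermitian $L$, the number $\mathcal N$ of eigenvalues of $W+L$ in an interval $I$ satisfies
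\begin{equation}\label{minami}
\E\mathcal N\le CDN|I|,\qquad\E\mathcal N(\mathcal N-1)\le(CDN|I|)^2.
\end{equation}

\subsection{Reduction to a Gaussian interaction}

\begin{lemma}\label{gauss}
For every bounded local observable $F$, $\E F(W+\Lambda)-\E F(W+\Xi)\to0$.
\end{lemma}

\begin{proof}
Fix a large $y$. Multiply $F$ by a smooth cutoff that vanishes unless $\im s_a(\ii y)\ge\kappa/2$ for all $a$, and equals one if all these quantities exceed $3\kappa/4$. By Lemma \ref{ll}(b), both expectations change by $O(y^{-2})+o(1)$. So we may assume that $F$ contains this cutoff. For $t\in[0,1]$ and Hermitian $L$, put $\psi(L)=\E F(W+\sqrt{1-t}\,\Xi+L)$.

\emph{Step 1.} We show that, uniformly in $L$ and $t$,
\begin{equation}\label{third}
|\partial^3\psi(L)[X_1,X_2,X_3]|\le C\|X_1\|_{\rm tr}\|X_2\|_{\rm tr}\|X_3\|_{\rm tr}.
\end{equation}
We may condition on $\Xi$ and take the $X_l$ of rank one and norm one. Let $\cV$ be spanned by the block components of the six vectors involved. It has an orthonormal basis $\bu_1,\dots,\bu_n$ with $n\le6D$ and each $\bu_i$ in a single block. Let $R=NG(\ii y)$, and let $R_\cV$ be its compression to $\cV$. By \eqref{open} below, $|\partial^3F|\le C(1+\|R_\cV\|)^3$.

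Let $R'$ be the resolvent of the compression of $\cH$ to $\cV^\perp$, and let $b_i$ be the projection of $\cH\bu_i$ to $\cV^\perp$. Schur's formula gives
\[\|R_\cV\|\le\tr\big[(b_i^*(\im R')b_j)_{i,j}\big]^{-1}=\sum_id_i^{-2},\]
where $d_i$ is the distance from $(\im R')^{1/2}b_i$ to the span of the vectors $(\im R')^{1/2}b_j$, $j\ne i$. Thus $d_i^2=b_i^*Zb_i$, where $0\le Z\le\im R'$, the difference has rank less than $n$, and $Z$ is independent of $b_i$. The vector $b_i$ is a deterministic vector plus a Gaussian vector of covariance $E_a/N$ on $\cV^\perp$, where $a$ is the block of $\bu_i$.

Let $\nu_j\in[0,1/y]$ be the eigenvalues of $E_aZE_a/N$. Since $R-R'$ has rank at most $n$, the cutoff forces $\sum_j\nu_j\ge\kappa/2-3n/y\ge\kappa/4$. On this event, Anderson's inequality and the concavity of the logarithm give
\[\E\big[e^{-ud_i^2}\mid Z\big]\le\prod_j(1+u\nu_j)^{-1}\le(1+u/y)^{-\kappa y/4}.\]
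Integration against $u^2\dd u$ bounds the expectation of $d_i^{-6}$ on the event, if $y$ is large. This proves \eqref{third}.

\emph{Step 2.} Let $L=\sqrt t\Lambda$. For a Haar block diagonal unitary $U$, define the invariant bilinear form
\[\mathfrak b[X,X']=\E_U\,\partial^2\psi(L)[UXU^*,UX'U^*].\]
The matrices $U\Lambda U^*$ and $\Xi$ have the same covariance. Therefore
\begin{equation}\label{interp}
\partial_t\E F(W+\sqrt{1-t}\,\Xi+\sqrt t\Lambda)=\frac1{2t}\big(\partial\psi(L)[L]-\mathfrak b[L,L]\big).
\end{equation}
Put $X_{ij}=[e_ie_j^*,L]$, and let $\sum'$ run over pairs $i,j$ in a common block. Since the diagonal blocks of $L$ vanish, $\sum'[e_ie_j^*,X_{ji}]=2NL$. The invariance of $\psi$ gives $\partial\psi(L')[[e_ie_j^*,L']]=0$ for all $L'$. We differentiate this at $L'=L$ in the direction $X_{ji}$, and we use the invariance of $\mathfrak b$ in the same way. This yields
\[2N\partial\psi(L)[L]=-{\sum}'\partial^2\psi(L)[X_{ij},X_{ji}],\qquad2N\mathfrak b[L,L]=-{\sum}'\mathfrak b[X_{ij},X_{ji}].\]

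For each $U$, there is a block diagonal unitary $U_1$ such that $U_1-I$ has bounded rank and $U_1=U$ on $e_i,e_j,Le_i,Le_j$. Then $\|U_1^*LU_1-L\|_{\rm tr}\le C\|L\|$, and
\[\partial^2\psi(L)[UX_{ij}U^*,UX_{ji}U^*]=\partial^2\psi(U_1^*LU_1)[X_{ij},X_{ji}].\]
By \eqref{third}, corresponding terms of the two sums differ by at most $C\|L\|(\|Le_i\|+\|Le_j\|)^2$. So \eqref{interp} is $O(\|A\|g)=o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}
We recall a form of the duality in \cite{BrH}. Let $Y$ be a finite centered Gaussian Hermitian matrix with $\E Y_{ij}Y_{kl}=S_{a(i)a(j)}\delta_{il}\delta_{jk}$. For deterministic $X_1,X_2$,
\begin{equation}\label{dual}
\E\det(X_1+Y)\det(X_2+Y)=\E\det\Big(X_1\oplus X_2+\sum_aE_a\otimes q_a\Big).
\end{equation}
Here the $q_a$ are any centered, jointly Gaussian complex $2\times2$ matrices with $\E q_a^{\alpha\beta}q_b^{\beta'\alpha'}=-S_{ab}\delta_{\alpha\alpha'}\delta_{\beta\beta'}$. Indeed, write both sides as Grassmann integrals and take the Gaussian expectations. Each side acquires the factor $\exp(-\frac12\sum S_{a(i)a(j)}\bar\psi_i^\alpha\psi_i^\beta\bar\psi_j^\beta\psi_j^\alpha)$.

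\emph{Step 1: a continuous extension of the determinant.} Let $Y$ be as in \eqref{trunc}. For a finitely supported complex sequence $r$, put $\tau_a=\sum_{a(i)=a}r_i$. For $\bw\in\C^D$, put
\[\Phi(r,\tau,\gamma;\bw)=\det\Big(I+\diag(r)\Big(\sqrt\gamma\,Y-\sum_aw_aE_a\Big)\Big).\]
Apply \eqref{dual} with $S_{ab}=\one_{a\sim b}$. If $\Phi'$ has primed parameters, then
\begin{equation}\label{gram}
\E\,\Phi\overline{\Phi'}=\E\Big[\prod_ae^{\tau_a\tilde q_a^{11}+\bar\tau'_a\tilde q_a^{22}}\prod_i{\det}_2\big(I_2+\diag(r_i,\bar r_i')\,\tilde q_{a(i)}\big)\Big],
\end{equation}
where $\tilde q_a=\diag(\sqrt\gamma,\sqrt{\gamma'})q_a-\diag(w_a,\bar w_a')$ and $\det_2(I+X)=e^{-\tr X}\det(I+X)$. We have $\log|\det_2(I_2+X)|\le C\min(\|X\|,\|X\|^2)$. So, when $r,r'$ range over a compact subset of $\ell^2$ and the other parameters are bounded, the integrand is at most $C_\e e^{\e|q|^2}$ for every $\e>0$.

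The right side of \eqref{gram} is therefore continuous when $(r,\tau)\in\ell^2\times\C^D$ are treated as free parameters. The pairs coming from finitely supported sequences are dense in that space. Hence $\Phi$ extends to a continuous $L^2$-valued function of $(r,\tau,\gamma,\bw)$. By the mean value inequality, $\Phi$ is a random entire function of $\bw$. It depends continuously in probability on $(r,\tau,\gamma)$, for the topology of locally uniform convergence.

Replacing $\tau$ by $\tau+\alpha\one$, $\alpha\in\C$, inserts the exponential of a linear function of $q$ into \eqref{gram}. This shifts the mean of $\sqrt\gamma\,q_a^{11}$ by $-\alpha\gamma d$. Thus the two sides of
\begin{equation}\label{shift}
\Phi(r,\tau+\alpha\one,\gamma;\bw)=e^{-\alpha\sum_aw_a-\alpha^2\gamma|\mathcal E|}\,\Phi(r,\tau,\gamma;\bw+\alpha\gamma d\one)
\end{equation}
have the same inner product with every $\Phi'$, and so they are equal.

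\emph{Step 2: the limit $K\to\infty$.} Condition on the $\xi_i$ and put $r_i=1/\xi_i$. The sine process has logarithmic number variance. By the Borel--Cantelli lemma, its counting function is almost surely $u/\pi+O(1+|u|^{2/3})$. Hence the principal values $\tau_a(w)=\sum_{a(i)=a}(\xi_i-w)^{-1}$ exist, and $\tau_a(\ii y)\to\ii$ as $y\to\infty$. By Step 1, the normalized characteristic polynomials of \eqref{trunc} converge to
\[\Phi_\gamma(\bw):=\Phi(r,\tau(0),\gamma;\bw).\]
With $r^{(y)}_i=(\xi_i-\ii y)^{-1}$ and a principal value product,
\[\frac{\Phi_\gamma(\ii y\one)}{\prod_i(1-\ii y/\xi_i)}=\Phi(r^{(y)},\tau(\ii y),\gamma;0)\to\Phi(0,\ii\one,\gamma;0)=e^{\gamma|\mathcal E|}\]
in probability as $y\to\infty$. So $w\mapsto\Phi_\gamma(w\one)$ is almost surely not identically zero. Step 3 shows that its zeros are simple. Let $\cP_\gamma$ consist of these zeros, marked by $(\partial_{w_a}\Phi_\gamma/\sum_b\partial_{w_b}\Phi_\gamma)_a$. At a simple eigenvalue of a finite matrix, this ratio is the block mass. Hurwitz's theorem then gives $\cP_{\gamma,K}\to\cP_\gamma$.

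\emph{Step 3: the limit $N\to\infty$.} In an eigenbasis of $W$, the matrix $\mu N(W+\Xi-E)$ has the law of $\diag(\xi_i^N)+\sqrt{\gamma_N}\,Y$. Here $\gamma_N=\mu^2g\to\gamma$, and the rescaled GUE eigenvalues $\xi_i^N$ converge in law to the $\xi_i$. By Lemma \ref{ll}(b), the Herglotz functions $\tau_a^N(w)=\sum_{a(i)=a}(\xi_i^N-w)^{-1}$ are tight. Along a subsequence we may couple them so that they converge almost surely. The limit equals $\tau_a(w)$ plus a real affine function. It tends to $m/\mu$ in probability as $w=\ii y\to\ii\infty$, again by Lemma \ref{ll}(b). So it equals $\tau_a(w)+\alpha$, where $\alpha=\lim\re m/\mu$.

Label the points of each block in order, starting from the origin. Put $r_i^N=1/\xi_i^N$, and $r_i^N=0$ for unused labels. Then $r^N\to r$ pointwise. The convergence of $(\tau_a^N)'(0)$ upgrades this to convergence in $\ell^2$. Also $\tau^N(0)\to\tau(0)+\alpha\one$. By Step 1 and \eqref{shift}, the normalized characteristic polynomial converges to $\Phi_\gamma(\bw+\alpha\gamma d\one)$ times a zero-free factor. The limiting zeros are simple by \eqref{minami}. So the marked process of $W+\Xi$ converges to a deterministic translate of $\cP_\gamma$.

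By Lemmas \ref{comp}(b) and \ref{gauss}, the vector measure $\sum_k\mathbf p_k\delta_{\mu x_k}$ has the same limit for $H_\Lambda$ as for $W+\Xi$. Since the limiting points are simple, $\cP^N$ converges to the same translate of $\cP_\gamma$. Now sum the second assertion of Lemma \ref{comp}(b) over $a$, apply it to the translates of $F$, and integrate. This shows that the limit is translation invariant, so it has the law of $\cP_\gamma$.

Finally, let $\gamma_n\to\gamma\in[0,\infty]$. Take $E=0$ and $A=(\gamma_n/N_n)^{1/2}I$. Choose $N_n$ so large that $\|A\|\le1/n$ and the law of $\cP^{N_n}$ is within $1/n$ of that of $\cP_{\gamma_n}$. The last two assertions follow from the convergence just proved and from Sections \ref{s:vec} and \ref{s:val}. \qed

\smallskip
The case $\gamma=0$ proves (i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iii) in Theorem \ref{integ}.

\section{Critical regime: eigenvectors}\label{s:mass}

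We prove Theorem \ref{mass}. By Section \ref{s:crit} and \eqref{minami}, it suffices to find the limiting intensity for $\cH=W+\Xi$ with $E=0$ and $g=\gamma$. Almost surely, the spectrum is simple and no eigenvector vanishes on a block. Indeed, for each block, consider the resultant of the characteristic polynomials of $\cH$ and of the minor obtained by deleting the first index of that block. It is nonzero on an irreducible tridiagonal matrix starting at that index, and such a matrix lies in the support of $\cH$.

\subsection{The Kac--Rice formula}
Eigenpairs are zeros of the section $(\lambda,[\bv])\mapsto(\cH-\lambda)\bv\in\R\bv\oplus\bv^\perp$ over $\R\times\C\mathbb P^{DN-1}$. Its value is a nondegenerate Gaussian vector when all $p_a>0$. Its Jacobian at a zero is $\det((\cH-\lambda)|_{\bv^\perp})^2$. By the Kac--Rice formula \cite[Chapter 6]{AW}, the intensity of zeros is the density of the section at $0$ times the conditional expectation of the Jacobian. The volume of projective space pushes forward to $\pi^{DN-1}\Gamma(N)^{-D}\prod_ap_a^{N-1}\dd p$.

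By invariance, we may take $\bv$ to have the entry $r_a=\sqrt{p_a}$ in the first coordinate of block $a$ and zeros elsewhere. Listing these $D$ coordinates first, write
\[\cH=\begin{pmatrix}h&b^*\\ b&\cH'\end{pmatrix},\qquad h_{ab}=\frac{\sqrt\gamma}N\omega_{ab}\ \ (a\sim b),\qquad\lambda=\frac xN.\]
Let $b_c$ consist of the rows of $b$ in block $c$, with columns $b_{ca}\in\C^{N-1}$. The eigenvalue equation has three independent parts.
\begin{itemize}
\item The equation $br=0$ determines $b_{cc}=-\sum_{a\sim c}b_{ca}r_a/r_c$. It has weight $\prod_c(N/\pi p_c)^{N-1}e^{-N\|b_{cc}\|^2}$.
\item The equation $\re(hr)=\lambda r$ determines $h_{aa}=\lambda-\sum_{b\sim a}\re h_{ab}\,r_b/r_a$. It has weight $\prod_a(N/2\pi p_a)^{1/2}e^{-Nh_{aa}^2/2}$.
\item The equation $\im(hr)=0$ is the conditioning on $\omega$ stated before \eqref{Lap}. Put $\mathsf r=\diag(r_a)$. The covariance of $\im(hr)$ is $\frac\gamma{2N^2}\mathsf r^{-1}\Delta\mathsf r^{-1}$, where $\Delta$ is the graph Laplacian with weights $p_ap_b$. By the matrix-tree theorem, the density at $0$ on $r^\perp$ is $(N^2/\pi\gamma)^{(D-1)/2}(\prod_ap_a/\mathcal S(p))^{1/2}$.
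\end{itemize}
In the last item we used the following fact. If a Hermitian matrix annihilates a unit vector $\bu$, its determinant on $\bu^\perp$ is its $j$-th principal cofactor divided by $|\bu(j)|^2$. The same fact gives
\[\det\big((\cH-\lambda)|_{\bv^\perp}\big)=\frac{\det\mathcal Z}{N^{D-1}\prod_ap_a},\qquad\mathcal Z=\begin{pmatrix}N\mathsf r(h-\lambda)\mathsf r&\sqrt N\,\mathsf rb^*\\ \sqrt N\,b\mathsf r&\cH'-\lambda\end{pmatrix}^{\circ},\]
where $\circ$ denotes deletion of the $D$-th row and column.

Let $Z_N$ be the expected squared determinant of a GUE matrix of size $N-1$ with entry variance $1/N$. For a single block, the same computation shows that $\rho_N^0:=\Gamma(N)^{-1}N^{N-2}(N/2\pi)^{1/2}Z_N$ is the normalized GUE density at $0$. So $\rho_N^0\to1/\pi$. Collecting the factors, the intensity with respect to $\dd x\,\dd p$ is
\begin{equation}\label{KR}
\frac{\pi^{D-1}(\rho_N^0)^D}{(\pi\gamma)^{(D-1)/2}\mathcal S(p)^{1/2}\prod_ap_a^2}\;\E\Big[e^{-\frac N2\sum_ah_{aa}^2-N\sum_c\|b_{cc}\|^2}\,\frac{\E_{\cH'}(\det\mathcal Z)^2}{Z_N^D}\Big].
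\end{equation}

\subsection{The limit of the intensity}
Let $\mathsf A$ be the adjacency matrix of the graph of blocks and $\mathsf S=I+\gamma\mathsf A/N$. Apply \eqref{dual} to $\cH'$ with $q_a=\ii Q_a$, where the $Q_a$ are Hermitian with density proportional to $\exp(-\frac N2\sum_{a,b}(\mathsf S^{-1})_{ab}\tr Q_aQ_b)$. By Schur's formula,
\begin{equation}\label{Qint}
\E_{\cH'}(\det\mathcal Z)^2=\E_Q\prod_c\det(\ii Q_c-\lambda)^{N-1}\det\Big((N\mathsf r(h-\lambda)\mathsf r)^\circ\otimes I_2-\sum_c(N\mathsf rb_c^*b_c\mathsf r)^\circ\otimes(\ii Q_c-\lambda)^{-1}\Big).
\end{equation}
Similarly, $Z_N=\E(-\det Q)^{N-1}$ for a $2\times2$ GUE matrix $Q$ with entry variance $1/N$. Relative to $D$ independent such matrices, the law of $(Q_a)$ has a density that is at most $Ce^{C|Q|^2}$ and converges locally uniformly to $\exp(\gamma\sum_{ab\in\mathcal E}\tr Q_aQ_b)$.

In the eigenvalues $u_1,u_2$ of one $Q$, the weight is $(u_1-u_2)^2(-u_1u_2)^{N-1}e^{-N(u_1^2+u_2^2)/2}$. Its modulus concentrates exponentially at $|u_1|=|u_2|=1$. The points with $u_1=u_2$ have relative weight $O(1/N)$ because of the first factor. At the remaining points the weight is positive, $Q^{-1}=Q$, and $\det(I_2+\ii\lambda Q^{-1})^{N-1}\to e^{\ii x\tr Q^{-1}}=1$. The inverses in \eqref{Qint} cause no singularity, since they are absorbed by a bounded number of the determinant factors.

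Thus \eqref{Qint}, divided by $Z_N^D$, is a polynomial of bounded degree in the entries of $N\mathsf r(h-\lambda)\mathsf r$ and $N\mathsf rb_c^*b_c\mathsf r$. By Laplace's method, its coefficients converge locally uniformly in $x$. In the limit, the $Q_c$ are uniform on the sphere, weighted by $\exp(\gamma\sum\tr Q_aQ_b)$, and $(\ii Q_c-\lambda)^{-1}$ is replaced by $-\ii Q_c$.

The matrix $N\mathsf r(h-\lambda)\mathsf r$ has off-diagonal entries $\one_{a\sim b}\sqrt{\gamma p_ap_b}\,\omega_{ab}$ and zero row sums. Clearly $Nh_{aa}^2\to0$, and by the law of large numbers,
\[N\mathsf rb_c^*b_c\mathsf r\to\gamma\sum_{a\sim c}p_a(e_a-e_c)(e_a-e_c)^\top,\qquad N\|b_{cc}\|^2\to\gamma\sum_{a\sim c}\frac{p_a}{p_c}.\]
So the last determinant in \eqref{Qint} becomes $\det\mathcal L$. The entries of the two matrices have moments bounded uniformly in $N$ and $p$. Hence \eqref{KR} converges to $\frac D\pi f_\gamma(p)$.

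This convergence is dominated. By the connectivity of the graph, for every fixed $n$ and large $N$,
\[\E e^{-2N\sum_c\|b_{cc}\|^2}=\prod_c\Big(1+\frac{2\gamma}N\sum_{a\sim c}\frac{p_a}{p_c}\Big)^{1-N}\le C_n\min_ap_a^n.\]
So \eqref{KR} is bounded, by the Cauchy--Schwarz inequality, and the intensity formula follows. By \eqref{minami}, $\E\im s(\ii y)\to D\int f_\gamma$. Lemma \ref{ll}(b) with $y\to\infty$ then gives $\int f_\gamma=1$.

For $D=2$, the variable $\omega_{12}$ is real with variance $1/2$, and $u=\frac12\tr Q_1Q_2$ is uniform on $[-1,1]$. Moreover,
\[\det\mathcal L=\gamma p_1p_2(\omega_{12}^2+2\gamma\cosh t+2\gamma u),\qquad \mathcal S(p)=p_1p_2=\frac{\dd p_1}{\dd t}=\frac1{4\cosh^2(t/2)}.\]
Integrating over $u$ gives \eqref{dens2}. \qed

\section{Sharpness of the thresholds}\label{s:sharp}

The conclusions for $g\to0$ and for $g\to\infty$ exclude each other. By passing to subsequences, we see that the next lemma completes the proofs of Theorems \ref{chaos} and \ref{integ}.

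\begin{lemma}
If $g\to g_\infty\in(0,\infty)$, then statements (ii) and (iii) fail in both theorems.
\end{lemma}

\begin{proof}
Traces of products of resolvents and block projections are analytic in the spectral parameters. By Lemma \ref{ll}(b), all their moments are locally bounded. Pass to a subsequence along which they converge jointly in law, and use the same symbols for the limits. By Lemma \ref{comp}(b), the limits are the same for $H$ and for $W$.

Put $G=G(\ii y)$ and $\Psi(y)=\sum_{a\ne b}\tr GE_aG^*E_b=(\mu/y)\tr\sL$. We have $\|\theta_a(w)\|_{L^p}\le C_p/\im w$ for $\im w\ge1$. In particular, $s_a$ has no linear term, so $\im s_a$ is the Poisson integral of the limit of $\sum_k\mathbf p_k(a)\delta_{x_k}$. By Lemma \ref{flow} with $y_*=y$, we have $c\le y^2\Psi\le C$ with probability tending to one as $y\to\infty$. Since $y\Psi\le\im s$, it follows that
\begin{equation}\label{Psi}
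y\Psi(y)\to0\ \text{ in every }L^p,\qquad\E\Psi(y)\ge cy^{-2}\ \text{ for large }y.
\end{equation}

The second assertion of Lemma \ref{comp}(b), applied to $s_b$, gives $\E\tr GE_aGE_b=0$. Summed over the blocks, that assertion shows that expectations are invariant under a common shift of the spectral parameters. So $\E\theta_a(w)$ and $\E\theta_a(w)\theta_b(w)$ are constant, hence zero. Also $\sum_a\E\tr G(w)E_aG(w')E_a=:\ell(w-w')$ depends only on $w-w'$ for $w,\bar w'\in\C_+$. Ward's identity gives $\ell(2\ii y)=D\mu/y-\E\Psi(y)$.

In the limit, $1+Es_a+s_a^2=\theta_a(2\ii\mu+\theta_a)$. The loop equation \eqref{loop} below, with test functions $\bar\theta_b$ and $\theta_a\bar\theta_b$, therefore reads
\begin{equation}\label{loops}
\E(2\ii\mu+\theta_a)\theta_a\bar\theta_b=\E U_{ab},\qquad\E(2\ii\mu+\theta_a)\theta_a^2\bar\theta_b=\E\theta_aU_{ab}+\E\bar\theta_bU_a',
\end{equation}
where $U_{ab}=-\tr G^*E_bG^*E_aGE_a$ and $U_a'=-\tr(E_aG)^3$. Moving a projection past a resolvent in these traces costs at most $C\Psi^{1/2}\|G\|_{\HS}\|G\|$, which is $o(y^{-2})$ in $L^2$ by \eqref{Psi}. The resolvent identity and Cauchy's estimates then give, in $L^2$,
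\[U_{ab}=-\delta_{ab}\tr E_aG(G^*)^2+o(y^{-2})=\frac{2\ii\mu\,\delta_{ab}}{4y^2}+o(y^{-2}),\qquad U_a'=-\tfrac12s_a''+o(y^{-2})=o(y^{-2}).\]
Since $\E\theta_a=0$, the second equation in \eqref{loops} gives $\E\theta_a^2\bar\theta_b=o(y^{-3})$. We also have $\sum_{a,b}\E U_{ab}=\ell'(2\ii y)$. So the first equation gives
\begin{equation}\label{cov}
\E\theta_a\bar\theta_b=\frac{\delta_{ab}}{4y^2}+o(y^{-2}),\qquad\E\Big|\sum_a\theta_a\Big|^2=\frac D{4y^2}+\frac{\partial_y\E\Psi}{4\mu}+o(y^{-3}).
\end{equation}

\emph{Eigenvectors.} Equidistribution would give $\im\theta_1=\im\theta_2$. Since $\E(\theta_1-\theta_2)^2=0$, this forces $\theta_1=\theta_2$, contrary to \eqref{cov}. Localization would give $\tr(\im G)E_a(\im G)E_b=0$ for $a\ne b$, because the eigenvalues outside $[-K,K]$ contribute at most $C\im s(\ii K)/K$. But the sum of these traces has expectation $\frac12\E\Psi>0$.

\emph{Eigenvalues.} The quantity $\mathcal W(y)=\int_y^\infty2\operatorname{Var}(\im s(\ii u))\,\dd u$ is determined by the limiting eigenvalue process. Since $2\operatorname{Var}(\im s)=\E|\sum_a\theta_a|^2$, equation \eqref{cov} gives
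\[\mathcal W(y)=\frac D{4y}-\frac{\E\Psi(y)}{4\mu}+o(y^{-2}).\]
For a sine process of intensity $\rho$, the form factor $\min(|k|/2\pi,\rho)$ gives $2\operatorname{Var}(\im s(\ii u))=(1-e^{-4\pi\rho u})/(4u^2)$. So a union of $n$ independent sine processes has $\mathcal W(y)=n/(4y)+o(y^{-2})$. By \eqref{Psi}, our limit is not of this form for any $n$.
\end{proof}

\appendix

\section{Green's function comparison}\label{a:comp}

We prove Lemma \ref{comp}. Fix $y\ge1$ and let $R=NG(\ii y)$. The resolvent identity, the Cauchy--Schwarz inequality and Ward's identity give
\begin{equation}\label{open}
N\big|\bu^*G(w_1)E_{a_1}G(w_2)\cdots E_{a_{n-1}}G(w_n)\bv\big|\le C(|R_{\bu\bv}|+\im R_{\bu\bu}+\im R_{\bv\bv}).
\end{equation}
For bounded $w_j$, the constant is polynomial in the $|\im w_j|^{-1}$. A derivative in a rank-one direction turns a trace of resolvents into a sum of such open chains, and an open chain into a sum of products of two. The Helffer--Sj\"ostrand formula reduces $\chi\in C_c^\infty$ to resolvents.

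Call a function \emph{tame} if it and each of its derivatives in deterministic unit rank-one directions are $\prec1$ and deterministically bounded by a power of $N$. We require this uniformly over the ensembles $H+\Lambda+V$ of Lemma \ref{ll}, also after changing boundedly many entries by $O_\prec(N^{-1/2})$. By \eqref{open}, Lemma \ref{ll}(a) and a resolvent expansion, local observables are tame. This justifies the Taylor and cumulant expansions below. Moreover, $(\cH-E)G(w)=N^{-1}(I+wG(w))$, so
\begin{equation}\label{locality}
N\,\partial F[e_ie_j^*(\cH-E)]\quad\text{is tame.}
\end{equation}

\subsection{Proof of part (a)}
Let $q=(1-t)^3$ and $X_{ij}=q^{-1/2}b_{ij}h_{ij}$, where the $b_{ij}=b_{ji}$ are independent Bernoulli$(q)$ variables. The entries of $\sqrt{1-t}X+\sqrt tW$ match those of $H$ up to third moments. Their fourth moments differ by $O(tN^{-2})$. Replacing the entries one at a time, as in \cite{TV,EYY}, changes $\E F$ by $O_\prec(t+N^{-1/2})$ in total.

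\subsection{Averages along cycles}
Assume $g\prec1$, so that $|E|\le2-c$. Fix a block $a$ and define the commuting operators
\[\cT_k=N^{-k}\sum_{i_1,\dots,i_k\in\mathcal I_a}\partial_{i_1i_2}\partial_{i_2i_3}\cdots\partial_{i_ki_1}.\]

\begin{lemma}\label{cycles}
For every sequence of admissible $H$ and all $k,n\ge1$, both $\E\cT_kF$ and $\E\cT_k\cT_nF$, evaluated at $H+\Lambda$, tend to zero.
\end{lemma}

\begin{proof}
Let $t_k$ denote either $\E\cT_kF$ or $\E\cT_k\cT_nF$. We first prove
\begin{equation}\label{cheb}
t_{k+1}-Et_k+t_{k-1}=O_\prec(N^{-1/2}),\qquad k\ge2.
\end{equation}
By \eqref{locality},
\[\sum_{l\in\mathcal I_a}h_{i_2l}\,\partial_{i_1l}F-E\,\partial_{i_1i_2}F+\partial F[e_{i_1}(\Lambda e_{i_2})^*]\]
is $N^{-1}$ times a tame function. Apply $\partial_{i_2i_3}\cdots\partial_{i_ki_1}$, and also $\cT_n$ if it is present. Then average over the indices and take expectations. The second term gives $-Et_k$. The third is $\prec N^{-1}\sum_i\|\Lambda e_i\|\prec N^{-1/2}$. The first has three parts.
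\begin{itemize}
\item If $\partial_{i_2i_3}$ acts on $h_{i_2l}$, then $l=i_3$ (with $i_3=i_1$ if $k=2$), and we get $t_{k-1}$.
\item If another derivative acts on $h_{i_2l}$, two averaged indices must coincide, and we get $O_\prec(N^{-1})$.
\item Otherwise we use $\E h_{i_2l}\Gamma=N^{-1}\E\partial_{li_2}\Gamma+O_\prec(N^{-3/2})$ for tame $\Gamma$, and we get $t_{k+1}+O_\prec(N^{-1/2})$.
\end{itemize}
This proves \eqref{cheb}.

For $k\ge3$, let $Y_k=\sum h_{i_1i_2}\cdots h_{i_ki_1}$, summed over distinct indices in $\mathcal I_a$. If $\cT_n$ is present, assume for now that $n\ge3$, and include in each summand a second cycle of length $n$, with all $k+n$ indices distinct. By \eqref{mom}, the monomials of different directed graphs are orthogonal. So the $Y_k$ are orthogonal and $\E|Y_k|^2\le C_nk$.

Let $h_1,\dots,h_l$ be independent off-diagonal entries, and let $\Delta_jF=F-F|_{h_j=0}$. Taylor's formula gives
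\[\E h_1\cdots h_lF=\E h_1\cdots h_l\,\Delta_1\cdots\Delta_lF=N^{-l}\big(\E\partial_{\bar h_1}\cdots\partial_{\bar h_l}F+O_\prec(N^{-1/2})\big).\]
Hence $\E Y_kF=t_k+o(1)$. By Lemma \ref{ll}(b), $\E|F|^2\le C$. Bessel's inequality now gives
\[\limsup_{N\to\infty}\sum_{k=3}^K\frac{|t_k|^2}k\le C,\qquad\text{with $C$ independent of }K.\]
So the $t_k$ are bounded. Any subsequential limit solves the recursion \eqref{cheb} exactly and satisfies $\sum_k|t_k|^2/k<\infty$. The recursion conserves $|t_k|^2+|t_{k+1}|^2-E\re(t_k\bar t_{k+1})$, which is positive definite because $|E|<2$. Since $\sum1/k=\infty$, the limit vanishes for all $k\ge1$. The cases $n=1,2$ follow from \eqref{cheb} in the variable $n$.
\end{proof}

The case $k=1$ is the second assertion of Lemma \ref{comp}(b).

\subsection{Proof of part (b)}
Suppose that the entries $h_{ij}$ in some set are replaced by $\sqrt t\,h_{ij}+\sqrt{1-t}\,W_{ij}$. For tame $\Gamma$, the cumulant expansion gives
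\begin{equation}\label{cumu}
\partial_t\E\Gamma=\sum_{\{i,j\}}\Big(\sum_{3\le p+q\le l}c^{pq}_{ij}(t)\,\E\partial_{ij}^p\partial_{ji}^q\Gamma+O_\prec(N^{-(l+1)/2})\Big).
\end{equation}
The outer sum runs over that set, and $c_{ij}^{pq}=O(N^{-(p+q)/2})$ depends only on $t$ and the law of $h_{ij}$. We apply this to all entries, with $\Gamma=F$ and $l=4$, and show that the right side tends to zero uniformly in $t$.

Put $\e_i=N^{-1/2}+\|\Lambda e_i\|$, so that $\sum_i\e_i^2\prec1$. Call $i$ \emph{good} if $\e_i\le N^{-1/5}$. There are $O_\prec(N^{2/5})$ other indices. The terms containing one of them, and the terms with $i=j$, contribute $O_\prec(N^{-1/10})$. So we only consider good $i\ne j$ in a common block.

To \emph{resample} a good index $i$, we interpolate row and column $i$ of $H$ to Gaussian entries, and simultaneously scale row and column $i$ of $\Lambda$ linearly to zero. Lemma \ref{ll} covers all the intermediate ensembles. By \eqref{cumu} with $l=3$, the derivative of $\E\Gamma$ along this path is
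\begin{equation}\label{resample}
\E\partial\Gamma\big[e_i(\Lambda e_i)^*+(\Lambda e_i)e_i^*\big]+\sum_k\sum_{p+q=3}O(N^{-3/2})\,\E\partial_{ik}^p\partial_{ki}^q\Gamma+O_\prec(N^{-1}),
\end{equation}
which is $O_\prec(\e_i)$. After resampling a set $S$ of indices in one block, the law of the matrix is invariant under the unitary group of $\C^S$.

\emph{Third order.} If a tame function is odd under conjugation by the reflection $e_j\mapsto-e_j$, then resampling $j$ shows that its expectation is $O_\prec(\e_j)$. For $p+q=3$, the function $\Gamma=\partial_{ij}^p\partial_{ji}^qF$ is odd under the reflections of both $e_i$ and $e_j$. After resampling $i$, its expectation vanishes. In \eqref{resample}, every term except the one with $k=j$ is still odd under the reflection of $e_j$, because $\Lambda e_i\perp e_j$. Hence $\E\Gamma\prec\e_i\e_j$. The third-order terms therefore contribute $O_\prec(N^{-3/2}(\sum_i\e_i)^2)=O_\prec(N^{-1/2})$.

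\emph{Fourth order.} Resample a set $S=\{i,j,k,l\}$ of four good indices in the block, at a cost $O_\prec(N^{-1/5})$. Then $\E\partial^4F$ is a symmetric, unitarily invariant $4$-linear form on $S\times S$ matrices. By the first fundamental theorem of invariant theory, it is a linear combination of products of traces, indexed by permutations of four letters. By symmetry, the coefficients depend only on the cycle type. Evaluating on matrix units, we find that $\E\partial_{ij}^p\partial_{ji}^{4-p}F=0$ for $p\ne2$, and
\[\E\partial_{ij}^2\partial_{ji}^2F=2\,\E\partial_{ij}\partial_{jk}\partial_{kl}\partial_{li}F+2\,\E\partial_{ij}\partial_{ji}\partial_{kl}\partial_{lk}F.\]
Now undo the resampling and average over $S$. The coefficient $c_{ij}^{22}$ does not depend on $i\ne j$. So the fourth-order terms of a block sum to $O(|\E\cT_4F+\E\cT_2\cT_2F|)+o(1)$. This tends to zero by Lemma \ref{cycles}. The convergence is uniform in $t$, because that lemma allows any sequence of admissible matrices. \qed

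\section{Proof of local laws}\label{a:ll}

\subsection{Proof of Lemma \ref{ll}(a)}
We use \cite[Theorem 1.5]{HKR}, which gives the following in our setting. Put
\[\Pi(X)=I+\Big(z+\sigma\sum_aN^{-1}\tr(E_aX)E_a-\Lambda-V\Big)X,\]
and let $\widetilde M$ be the unique solution of $\Pi(\widetilde M)=0$ with $\im\widetilde M\ge0$. Suppose that $|z|+\|\widetilde M\|\le C$ and $y\ge N^\tau$ for a fixed $\tau>0$. Suppose also that $R_{\bu\bv}\prec\phi$ for all deterministic unit vectors, where $1\le\phi\le N^{\tau/10}$. Then, for deterministic bounded $B$,
\begin{equation}\label{HKR}
\Pi(R)_{\bu\bv}\prec\phi^4y^{-1/2},\qquad N^{-1}\tr B\Pi(R)\prec\phi^7y^{-1}.
\end{equation}

Let $\widehat M_{ab}=N^{-1}\tr ME_aME_b$, a symmetric matrix. For real $\beta$ and $B=\sum_a\beta_aE_a$, \eqref{Mfacts} gives
\[\beta^\top(\re\widehat M)\beta=N^{-1}\tr MBM^*B-2N^{-1}\tr((\im M)B)^2\le(1-c)|\beta|^2.\]
Hence $\|(I-\sigma\widehat M)^{-1}\|\le C$. By the implicit function theorem, $\Pi$ has a zero of the form $(\Lambda+V-z-\sigma\sum_a\tilde m_aE_a)^{-1}$ with $\tilde m_a=m+O(N^{-1/6})$. Its imaginary part is positive, so it is $\widetilde M$. Thus $\|\widetilde M-M\|\le CN^{-1/6}$, and the same stability bound holds for $\widetilde M$.

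Let $R,R'$ be resolvents of Hermitian matrices at heights $\eta\ge\eta'$, and suppose that $\Delta=R^{-1}-R'^{-1}$ satisfies $\|\Delta\|\prec\eta$. From $R'=R+R\Delta R+R\Delta R'\Delta R$ and Ward's identity,
\begin{equation}\label{step}
|R'_{\bu\bv}|\prec|R_{\bu\bv}|+(\eta/\eta')(\im R_{\bu\bu}+\im R_{\bv\bv}).
\end{equation}
Fix $V$ and $\zeta$. Increase $\sigma$ from $0$, where $R=\widetilde M$, for as long as $y\ge N^\tau$. Do so in boundedly many steps, in each of which $y$ decreases by a factor of at most $\phi=N^{\tau/100}$. Put $\tilde\theta_a=s_a-\tilde m_a$, and suppose that $R_{\bu\bv}\prec1$ and $\tilde\theta\prec y^{-1}$ at the start of a step. By \eqref{step} and $\|H\|\prec1$, we have $R_{\bu\bv}\prec\phi$ throughout the step. Insert the identity
\begin{equation}\label{RM}
R=\widetilde M+\sigma\sum_b\tilde\theta_b\widetilde ME_bR-\widetilde M\Pi(R)
\end{equation}
into itself once and take block traces. Stability and \eqref{HKR} give $|\tilde\theta|\prec\phi|\tilde\theta|^2+\phi^8/y$. By continuity in $\sigma$, applied on a polynomially fine grid, $|\tilde\theta|\prec\phi^8/y$. Then \eqref{RM} gives $R_{\bu\bv}\prec1$. Repeating the argument with $\phi=1$ gives $\tilde\theta\prec y^{-1}$, which closes the induction.

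For $1\le y\le N^\tau$, compare with $z+\ii N^{\tau-1}$ by means of \eqref{step}. This gives $R_{\bu\bv}\prec N^\tau$ and $\theta_a\prec N^{2\tau}/y$. Since $\tau$ is arbitrary, part (a) follows. \qed

\subsection{Proof of Lemma \ref{ll}(b)}
We obtain moment bounds without $N^\e$ losses from the loop equation, as in \cite{BMP}. Put $P=1+zs_a+\sigma s_a^2$, so that
\[P=N^{-1}\tr E_a(\sqrt\sigma H+\Lambda+V)R+\sigma s_a^2.\]
By part (a) and the singular value decomposition, $N^{-1}\tr E_a(\Lambda+V)R\prec N^{-1}\|\Lambda+V\|_{\rm tr}\prec N^{-1/6}$. Let $\Gamma$ be a polynomial in the $s_b$ and $\bar s_b$. The cumulant expansion gives
\begin{equation}\label{loop}
\E P\Gamma=\sigma N^{-1}\E\,\partial\Gamma[E_aGE_a]+O_\prec(N^{-1/6}).
\end{equation}

Take $\Gamma=\bar P|P|^{2p-2}$. Every derivative of $P$ of positive order in the matrix entries is $\prec y^{-1}$, by Ward's identity. So in this case the error in \eqref{loop} is at most $N^{-1/7}\E(|P|+y^{-1})^{2p-1}$. Next,
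\[\sigma N^{-1}\big|\partial P[E_aGE_a]\big|\le\sigma|z+2\sigma s_a|\,y^{-2}\im s_a\le Cy^{-2}(1+|P|),\]
and the same bound holds for $\bar P$. Therefore
\[\E|P|^{2p}\le C_py^{-2}\E(1+|P|)|P|^{2p-2}+N^{-1/7}\E(|P|+y^{-1})^{2p-1}.\]
By H\"older's inequality, $\|P\|_{L^{2p}}\le C_p(y^{-1}+N^{-1/7})$.

Finally, $1+Em+m^2=N^{-1}\tr E_a\Lambda M\prec N^{-1/2}$. Hence
\[P=\theta_a(\sigma s_a+\sigma m+z)+O(N^{-1/6}).\]
The factor in parentheses has imaginary part at least $\mu-|\zeta|\ge\kappa/2$. This proves part (b). \qed

\end{document}
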